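\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\MED}{\widetilde{\Omega E}_D(6)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Marked Weierstrass Prym eigenforms in genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

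Let $(X,\omega)$ be a Prym form in $\mathcal H(6)$. Thus $X$ has genus four, $\omega$ has a single zero, and $\tau^*\omega=-\omega$ for an involution $\tau$ with two fixed points. The quotient $Y=X/\tau$ has genus two, and $\omega^2$ descends to a quadratic differential on $Y$ with a zero $P$ of order five and one simple pole. For a discriminant $D$, let $\Omega E_D(6)$ be the locus of Prym forms that are eigenforms for real multiplication by the order $\Ord_D$. McMullen \cite{Mc06} showed that it consists of finitely many closed $\GL^+(2,\R)$-orbits. Lanneau and Nguyen \cite[Th.~1.1]{LN} proved that it is non-empty and connected for $D\geq5$, $D\neq9$.

We show that this connectedness survives, up to a bounded ambiguity, in an infinite cover. Fix a closed oriented surface $\Sigma$ of genus two with a point $*$, and let $\Mod$ be the mapping class group of $(\Sigma,*)$. A \emph{marking} of $(X,\omega)$ is an isotopy class of orientation-preserving homeomorphisms $(\Sigma,*)\to(Y,P)$. Let $\MED$ be the space of marked eigenforms, that is, the pullback of $\Omega E_D(6)$ to the Teichm\"uller space $\mathcal T_{2,1}$.

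\begin{Theorem}\label{thm:main}
There is a constant $D_0$ such that for every discriminant $D\geq D_0$, square or not, the number of connected components of $\MED$ is
\[
\begin{cases}
12&\text{if } D\equiv5 \bmod 8,\\
20&\text{if } D\equiv1 \bmod 8,\\
15\cdot2^k \text{ for some } 0\leq k\leq40&\text{if $D$ is even.}
\end{cases}
\]
\end{Theorem}

Real multiplication makes $H_1(Y,\F_2)$ a module over $\Ord_D$ (see Section~\ref{sec:mod2}). Given a marked eigenform, let $G\subset\Mod$ be the subgroup that acts $\Ord_D$-linearly on this module. Its index is $12$, $20$ or $15$ in the three cases above. Let $\Gamma\subset G$ be the image in $\Mod$ of the group of orientation-preserving affine automorphisms of $(X,\omega)$.

\begin{Theorem}\label{thm:group}
Let $D\geq D_0$. If $D$ is odd then $\Gamma=G$. If $D$ is even then $[G:\Gamma]$ divides $2^{40}$. In particular, the affine group acts on $H_1(Y,\Z)$ through a subgroup of bounded index in $\Sp(4,\Z)$.
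\end{Theorem}

This controls all finite covers of $Y$ at once. Let $F$ be a finite group, and let $\mathfrak o$ be a $\Mod$-orbit of conjugacy classes of surjections $\pi_1(\Sigma\setminus\{*\})\to F$. Let $\Omega E_D(6,\mathfrak o)$ be the space of eigenforms together with an $F$-cover of $Y\setminus\{P\}$ of type $\mathfrak o$.

\begin{Corollary}\label{cor:covers}
Let $D\geq D_0$. If $F$ has odd order, then $\Omega E_D(6,\mathfrak o)$ is connected. If $D$ is odd and $F$ is arbitrary, then the number of components of $\Omega E_D(6,\mathfrak o)$ is at most $20$, and it depends only on $\mathfrak o$ and on $D\bmod8$.
\end{Corollary}

The trivial group gives back the theorem of Lanneau and Nguyen for $D\geq D_0$. Note that $D_0$ does not depend on $F$.

One cannot also mark the pole in Theorem~\ref{thm:main}. Indeed, the affine group modulo $\tau$ is virtually free and embeds in the mapping class group of the twice marked surface, so it has infinite index there. The theorem falls short of a complete classification in two ways: we do not compute $D_0$, and for even $D$ we do not determine $k$.

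Our starting point is the theory of prototypes and Butterfly moves. It was introduced by McMullen in genus two \cite{Mc05} and extended to Prym forms in \cite{LN14,LN}. The action of affine groups on some finite objects has been studied before: see Weiss \cite{Weiss} for congruence quotients of the Hilbert modular group, and Guti\'errez-Romo and Pardo \cite{GRP} for periodic points. Arithmetic monodromy on homology is known for certain square-tiled surfaces \cite{HM,KM}. For whole strata of Abelian differentials, the components over Teichm\"uller space were studied by Calderon and Salter \cite{CS}. We know of no earlier result like Theorem~\ref{thm:group} for the quotient surfaces of Prym eigenforms.

\subsection*{Outline}
\begin{enumerate}
\item A simple cylinder splits $Y$ into two tori along a loop through $P$. Once the pole is forgotten, Butterfly moves do not change this loop (Proposition~\ref{prop:butterfly}). So they produce elements of its stabilizer, which is essentially a product of two braid groups on three strands.

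\item Distinct simple cylinders may have isotopic cores in $(Y,P)$. Using explicit families of such cylinders, we show that the part of $\Gamma$ in this product has large projections to both factors (Lemma~\ref{lm:proj}). It is therefore a fibre product over some group $Q$.

\item A second family of cylinders (Lemma~\ref{lm:four}) gives relations that force $Q$ to be finite. Thus $\Gamma$ contains a subgroup of bounded index in the stabilizer (Theorem~\ref{thm:stab}).

\item Equidistribution of closed horocycles then lets us pass from one splitting to all adjacent ones (Proposition~\ref{prop:adjacent}). It follows that $\Gamma$ is transitive on a $G$-invariant set of splittings, and the theorems follow.
\end{enumerate}

\section{Splittings and prototypes}

\subsection{Splittings of a surface of genus two}\label{sec:split}
We use the following standard facts, for which see \cite{FM}. Write $T_c$ for the Dehn twist about a curve $c$. The twists about a chain $c_1,\dots,c_5$ generate $\Mod$, so $\Mod$ is a quotient of the braid group on six strands. This identifies $\Sp(H_1(\Sigma,\F_2))$ with $S_6$. The kernel $\Mod[2]$ of $\Mod\to S_6$ is the image of the pure braid group.

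A \emph{splitting} is an isotopy class of simple loops $s$ based at $*$ that cut $\Sigma$ into two one-holed tori $\Sigma_1,\Sigma_2$, called its \emph{sides}. The group $\Mod$ is transitive on splittings with numbered sides. In the standard example $c_1,c_2\subset\Sigma_1$ and $c_4,c_5\subset\Sigma_2$.

Put $L_i=H_1(\Sigma_i,\Z)$, with intersection form $\la\cdot,\cdot\ra$. We identify primitive vectors of $L_i$, up to sign, with non-separating curves in $\Sigma_i$. The mapping class group $\Bc_i$ of $\Sigma_i$ is the braid group on three strands. It acts on $L_i$, and its quotient by its centre is $\mathrm{PSL}(L_i)$. The mapping classes that preserve $s$ and each side form the image of $\Bc=\Bc_1\times\Bc_2$.

The ten decompositions of $H_1(\Sigma,\F_2)$ into two orthogonal symplectic planes correspond to the partitions of $\{1,\dots,6\}$ into two triples. So each splitting has a \emph{partition}. The stabilizer of a splitting maps onto the stabilizer of its partition. Hence $\Mod[2]$ is transitive on the splittings with a given partition.

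\subsection{Slit presentations and prototypes}
Let $\Lambda,\Lambda'\subset\C$ be lattices. Let $\mathbf v\in\Lambda$ be a primitive vector such that the segment $[0,2\mathbf v]$ embeds in $\C/\Lambda'$; we picture it pointing to the right. Slit $\C/\Lambda'$ along this segment, and fold the upper bank at its midpoint. Cut $\C/\Lambda$ along $[0,\mathbf v]$ to get a cylinder $C$. Glue the bottom of $C$ to the left half of the lower bank by a translation, and the top of $C$ to the right half by a half-turn.

The result $Y(\Lambda,\Lambda',\mathbf v)$ is the quotient of a Prym form, with the pole at the middle of the fold. We call this a \emph{slit presentation}. Its parameters are local period coordinates, so slit presentations persist under small deformations.

An arc that joins the ends of the slit and runs just below the lower bank is a loop based at $P$. It is the \emph{splitting of $C$}. Let $L$ be the homology of the side containing $C$, and $L'$ that of the other side. Holonomy gives orientation-preserving isomorphisms $\pi:L\to\Lambda$ and $\pi':L'\to\Lambda'$, whose signs will play no role.

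Put $n(e)=(D-e^2)/4$. For a homomorphism $M:L'\to L$, let $\hat M:L\to L'$ be its adjoint, defined by $\la\hat Mx,y\ra=\la x,My\ra$. Then $\hat MM=\det M$. A \emph{triple} $(e,v,M)$ consists of an integer $e$, a primitive vector $v\in L$ and a homomorphism $M:L'\to L$ such that
\[
\det M=n(e)>0,\qquad \gcd(M,e)=1,\qquad e+4h<\sqrt D,
\]
where $\hat Mv=hb$ with $h>0$ and $b$ primitive. We call $e$ the \emph{parameter}, $v$ the \emph{core} and $\pm\hat Mv$ the \emph{long vector}. In suitable bases $v=(1,0)$ and $M=\left(\begin{smallmatrix}w&t\\0&h\end{smallmatrix}\right)$. So isomorphism classes of triples are exactly the prototypes $(w,h,t,e)$ of Model~A in \cite{LN}.

A triple is \emph{reduced} if $h=1$. There is one reduced prototype for each $e\equiv D\bmod2$ with $-\sqrt D<e<\sqrt D-4$. In suitable oriented bases $(v,v^*)$ of $L$ and $(c,b)$ of $L'$ it is given by
\begin{equation}\label{eq:reduced}
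Mc=v^*,\qquad Mb=-n(e)v.
\end{equation}

In this language, \cite[Prop.~2.2]{LN} says the following. If $(X,\omega)\in\Omega E_D(6)$, then each pair of simple cylinders of $X$ exchanged by $\tau$ gives a slit presentation of $Y$, and a triple $(e,v,M)$ with
\begin{equation}\label{eq:triple}
\pi(v)=\mathbf v,\qquad \pi'=\lambda^{-1}\,\pi\circ M,\qquad \lambda=\tfrac12(e+\sqrt D).
\end{equation}
We speak of a simple cylinder of $Y$. Equation \eqref{eq:triple} determines the triple, because the ratio of the covolumes of $\Lambda'$ and $\Lambda$ is $(\sqrt D-e)/(\sqrt D+e)$. Two simple cylinders with isomorphic triples differ by an affine automorphism.

The other cylinder of $Y$ parallel to $C$ has core $b$, and its modulus is $h/w$ times that of $C$. So there is an affine automorphism acting on $(Y,P)$ as
\begin{equation}\label{eq:twist}
T_v^{\,w}\,T_b^{\,h},\qquad wh=n(e).
\end{equation}

\subsection{Butterfly moves}
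The admissibility condition and the change of prototype below are those of \cite[Lem.~2.5, Prop.~2.6]{LN}. What we add is the effect of the move on the marked surface.

\begin{Proposition}\label{prop:butterfly}
Let $C$ be a simple cylinder with triple $(e,v,M)$. Let $u\in L'$ be primitive, with $m=\la v,Mu\ra>0$ and $e+4m<\sqrt D$. Then there is a simple cylinder $C'$ with the same splitting as $C$, lying on the other side, whose triple is
\[
(-e-4m,\ u,\ \hat M'),\qquad \hat M'x=\hat Mx-(2e+4m)\la v,x\ra u .
\]
The long vector of $C'$ is $\pm Mu$.
\end{Proposition}

\begin{proof}
Put $\mathbf u=\pi'(u)$. The inequality $e+4m<\sqrt D$ says that the parallelogram spanned by $2\mathbf v$ and $\mathbf u$ has smaller area than $\C/\Lambda'$. Its complement in the slit torus is a simple cylinder $C'$ with core $u$.

After folding, the parallelogram becomes a disc $\Delta$ containing the pole. This disc is the quotient by a half-turn of a parallelogram with sides $2\mathbf v$ and $2\mathbf u$. Its boundary consists of the two boundary saddle connections of $C$, followed by those of $C'$. This description is symmetric in $C$ and $C'$, so $C\cup\Delta$ is the slit torus of a presentation with cylinder $C'$. Both splittings are represented by arcs in $\Delta$ that join the two corners where $\partial C$ meets $\partial C'$. The pole is not marked, so these arcs are isotopic.

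A saddle connection crossing $C'$, followed by the upper bank, is a cycle of $\C/\Lambda'$. The folded bank is null-homotopic in $Y$. This gives the first of the following formulas for the holonomy maps of the new presentation, and the second follows by symmetry:
\[
\pi'_{\rm new}(y)=\pi'(y)+2\la u,y\ra\mathbf v\quad(y\in L'),\qquad
\pi_{\rm new}(x)=\pi(x)+2\la v,x\ra\mathbf u\quad(x\in L).
\]
Put $M'y=My+(2e+4m)\la u,y\ra v$. Its adjoint is the map $\hat M'$ of the statement, and $\det M'=n(e+4m)$. Evaluating on $u$ and on $M^{-1}v$, and using $n(e)=\lambda(\lambda-e)$, we find $\pi_{\rm new}\circ M'=(\lambda+2m)\pi'_{\rm new}$. Equivalently,
\[
\pi'_{\rm new}\circ\hat M'=\tfrac12(-e-4m+\sqrt D)\,\pi_{\rm new},
\]
which is \eqref{eq:triple} for $C'$. Finally, $M'u=Mu$.
\end{proof}

We call this the \emph{move along $\pm u$}. Its inverse is again such a move. We will often follow it by the move along a primitive vector $a\in L$. Put $m'=|\la a,Mu\ra|$. The second move is admissible if $m'>0$ and $e+4m-4m'>-\sqrt D$. It yields a cylinder on the side of $C$ with
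\begin{equation}\label{eq:two}
\text{core } a,\qquad\text{parameter } e+4m-4m',\qquad\text{long vector } \hat Ma-(2e+4m)\la v,a\ra u .
\end{equation}

\subsection{Principal prototypes and principal splittings}\label{sec:mod2}
From now on we fix a marked eigenform, and we use the marking to identify $(Y,P)$ with $(\Sigma,*)$.

The map $x\mapsto\tilde x-\tau_*\tilde x$, where $\tilde x\in H_1(X,\Z)$ projects to $x$, identifies $H_1(Y,\F_2)$ with $H_1^-(X,\Z)\otimes\F_2$. So the generator of $\Ord_D$ that multiplies $\omega$ by $(D+\sqrt D)/2$ induces an endomorphism $\vartheta$ of $H_1(\Sigma,\F_2)$. The group $G$ consists of the mapping classes that commute with $\vartheta$, and it contains $\Gamma$. By \cite[Prop.~2.2]{LN}, for any simple cylinder we have
\begin{equation}\label{eq:theta}
\vartheta\equiv\begin{pmatrix}e&M\\ \hat M&0\end{pmatrix}+\frac{D-e}2\pmod 2\qquad\text{on } L\oplus L'.
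\end{equation}
We define \emph{principal} triples and splittings as follows.
\begin{itemize}
\item {\bf Case $D\equiv5\bmod8$.} Here $\F_2[\vartheta]=\F_4$. The centralizer of $\vartheta$ is $\SL(2,\F_4)$, of index $12$ in $S_6$. All triples and all splittings are principal.

\item {\bf Case $D\equiv1\bmod8$.} Here $\vartheta$ is a projection onto a symplectic plane. Its centralizer is $S_3\times S_3$, of index $20$. A triple is principal if $M\not\equiv0\bmod2$. A splitting is principal if its partition is not the one given by the eigenspaces of $\vartheta$.

\item {\bf Case $D$ even.} A triple is principal if $n(e)$ is odd, which fixes $e\bmod4$. Using such a triple in \eqref{eq:theta}, we see that one of $\vartheta$, $\vartheta+1$ is a symplectic involution $\iota$ that exchanges the two sides. In $S_6$ it is a product of three disjoint transpositions, so its centralizer has index $15$. A splitting is principal if $\iota$ exchanges the two parts of its partition.
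\end{itemize}
In each case $G$ preserves the set of principal splittings. By \eqref{eq:theta}, the splitting of a simple cylinder is principal if and only if its triple is. Put
\[
\delta=2\ \text{ if } D\equiv1\bmod8,\qquad \delta=1\ \text{ otherwise}.
\]
For a principal triple, $M\bmod2$ is invertible if $\delta=1$, and has rank one if $\delta=2$.

We use two results of Lanneau and Nguyen.

\begin{Theorem}[{\cite[Th.~1.1 and Th.~3.4]{LN}}]\label{thm:LN}
Let $D>481$. Then $\Omega E_D(6)$ is a single $\GL^+(2,\R)$-orbit, so every prototype occurs on every eigenform. Any two principal prototypes are connected by Butterfly moves.
\end{Theorem}

Call a splitting \emph{flat} if it is the splitting of a simple cylinder of our marked eigenform.

\begin{Lemma}\label{lm:realize}
Let $D>481$. The flat principal splittings form a single $\Gamma$-orbit. For such a splitting $s$ there are classes $\epsilon_1$ and $\epsilon_2=-\epsilon_1$ in $\Z/4$ with the following properties. Every principal triple has $e\equiv\epsilon_1$ or $e\equiv\epsilon_2$. If $e\equiv\epsilon_i$, it is isomorphic to the triple of a simple cylinder with splitting $s$ lying on side $i$.

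If $D$ is even, some element of $\Gamma$ preserves $s$ and exchanges its sides.
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:LN} and Proposition~\ref{prop:butterfly}, every principal prototype occurs with splitting $s$. This gives the first assertion. A move changes the side and replaces $e$ by $-e$ modulo $4$, which settles the case of odd $D$.

For even $D$ it suffices to prove the last assertion. If $D\equiv0\bmod8$, take \eqref{eq:reduced} with $e=-2$ and move along $c$. If $D\equiv4\bmod8$, take $e=-4$ and move along $2c+b$. In both cases the prototype is principal, and the move gives the same prototype on the other side.
\end{proof}

\section{The stabilizer of a splitting}

In this section $D$ is large and $s$ is a flat principal splitting. Let $H\subset\Bc$ and $H_G\subset\Bc$ be the preimages of $\Gamma$ and $G$. By \eqref{eq:theta},
\[
H\subset H_G=\{(g_1,g_2):\ g_1M\equiv Mg_2\bmod2\},
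\]
where $M$ comes from any simple cylinder with splitting $s$ on side $1$.

If $\delta=1$, then $H_G$ has index $6$ in $\Bc$, and we put $\Pi_i=\Bc_i$. If $\delta=2$, let $\gamma_1\in L_1/2L_1$ and $\gamma_2\in L_2/2L_2$ span the images of $M$ and $\hat M$, and let $\Pi_i\subset\Bc_i$ be the stabilizer of $\gamma_i$. Then $H_G=\Pi_1\times\Pi_2$.

\begin{Theorem}\label{thm:stab}
For $D$ large enough, $H=H_G$ if $D$ is odd, and $[H_G:H]$ divides $2^{40}$ if $D$ is even. In both cases $T_x^{256}\in H$ for every primitive $x$ in $L_1$ or $L_2$.
\end{Theorem}

Put $\Ec_i=\{e\equiv\epsilon_i\bmod4:\ -\sqrt D<e<\sqrt D-4\}$. Below, a \emph{cylinder on side $i$} is a simple cylinder with splitting $s$, lying in $\Sigma_i$, whose parameter is in $\Ec_i$. This class of cylinders is preserved by $H$ and by Butterfly moves. We will use the identity
\begin{equation}\label{eq:diff}
n(e)-n(e+4)=2e+4 .
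\end{equation}
It shows that $n(e)/\delta$ is odd for at least one of any two consecutive $e\in\Ec_i$. It also shows that the numbers $n(e)/\delta$, $e\in\Ec_i$, have no common factor.

\subsection{The two projections}
Choose $e\in\Ec_i$ with $-\sqrt D+1<e\leq-\sqrt D+9$ such that $n/\delta$ is odd, where $n=n(e)$. Then $\sqrt D/3<n<9\sqrt D/2$. Take a cylinder on side $i$ with the reduced triple \eqref{eq:reduced}. For $j\in\{12,13\}$ put $a_j=v^*-jv$, and let $m$ be one of the six integers with $0<|n-jm|\leq3j$.

Move along $u=mc+b$, and then along $a_j$. Here $\la v,Mu\ra=m$ and $\la a_j,Mu\ra=n-jm$. Both moves are admissible for large $D$, because $39<m<\frac38\sqrt D+3$. By \eqref{eq:two}, we obtain a cylinder on side $i$ with core $a_j$. Its parameter and long vector are
\begin{equation}\label{eq:pencil}
e_m=e+4m-4|n-jm|,\qquad \ell_m=nc+jb-(2e+4m)(mc+b).
\end{equation}
The point is that the core does not depend on $m$.

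\begin{Lemma}\label{lm:proj}
The projection of $H$ to $\Bc_i$ is $\Pi_i$.
\end{Lemma}

\begin{proof}
Let $\Pi\subset\Pi_i$ be this projection. By \eqref{eq:twist}, it contains $T_{a_j}^{n(e_m)}$ for all six values of $m$. The second difference of $n(e_m)$ is $-8(j+1)^2$ for the three values below $n/j$, and $-8(j-1)^2$ for the three values above. So the greatest common divisor of the $n(e_m)$ is a power of $2$.

If $\delta=1$, the $n(e_m)$ are odd. If $\delta=2$ and $m$ is even, then $e_m\equiv e\bmod8$, so $n(e_m)/2$ is odd. In both cases $T_{a_j}^\delta\in\Pi$. Since $a_{12},a_{13}$ is a basis of $L_i$, this proves the lemma when $\delta=1$.

Let $\delta=2$, so that $\gamma_i$ is the class of $v^*$. The move along $c$ gives a cylinder with long vector $v^*$, hence $T_{v^*}\in\Pi$. Together with the centre, $T_{a_{12}}^2$, $T_{a_{13}}^2$ and $T_{v^*}$ generate $\Pi_i$. So $\Pi$ is normal in $\Pi_i$, and it contains the conjugate $T_v^2$ of $T_{a_{13}}^2$. Finally, $T_v^2$ and $T_{v^*}$ generate $\Pi_i$.
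\end{proof}

\subsection{Cylinders with a common curve}
Put
\[
g=1\ \text{ if } D\equiv1\bmod8,\qquad g=2\ \text{ if } D\equiv5\bmod8,\qquad g=4\ \text{ if $D$ is even}.
\]

\begin{Lemma}\label{lm:arith}
For $D$ large enough there are positive integers $x,E,\rho_1,\rho_2$ such that
\begin{enumerate}
\item $D-x^2+\rho_1\rho_2=g\,n(E)$;
\item $\gcd(\rho_1,\rho_2)=1$ and $\rho_1\equiv\rho_2\equiv1\bmod4$;
\item $E\equiv x-1\bmod4$, $E\equiv D\bmod2$, and $n(E)$ is odd if $D$ is even;
\item $\frac9{10}\sqrt D<x<\sqrt D$, $\ \rho_1<\rho_2<\frac14\sqrt D$, and $\ D-x^2<\frac1{10}(\rho_2-\rho_1)\sqrt D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $D$ be even. Choose an even $E$ with $n(E)$ odd, $E\equiv4\bmod27$ and $\sqrt D-110\leq E<\sqrt D-2$. Then $x=E+1$, $\rho_1=9$ and $\rho_2=(2E+1)/9$ have the required properties.

Let $D$ be odd, and put $\nu=4/g\in\{2,4\}$. Choose an odd $y$ with $\sqrt D+1<y\leq\sqrt D+9$, and with $y^2\equiv D\bmod16$ if $\nu=4$. For $z>0$ with $z\equiv\nu-1\bmod4$, put
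\[
x=y-z,\qquad E=y-\nu z,\qquad\rho_1=1,\qquad\rho_2=\frac{\nu-1}{\nu}\,(y^2-D-\nu z^2).
\]
Expanding gives (1), and (2) and (3) follow from the congruences on $y$ and $z$. For the smallest $z$, the number $\rho_2$ is of order $\sqrt D$. While it is positive, it decreases by $O(D^{1/4})$ when $z$ increases by $4$. So we can choose $z$ with $D^{1/3}\leq\rho_2\leq2D^{1/3}$. Then $z$ is of order $D^{1/4}$. Hence $0<D-x^2=O(D^{3/4})$, and (4) holds.
\end{proof}

We number the sides so that $\epsilon_1\equiv E\bmod4$.

\begin{Lemma}\label{lm:four}
There are four cylinders on side $1$ whose cores and long vectors are
\[
(w_1,b_1),\qquad(a,b_1),\qquad(a,b_2),\qquad(w_2,b_2),
\]
where $b_1,b_2\not\equiv0\bmod2$, and $w_2=w_1+gw'$ for some $w'$ with $\la w_1,w'\ra=1$.
\end{Lemma}

\begin{proof}
\underline{Step 1: the middle pair.} Choose integers $p_1,p_2$ with
\[
\rho_2p_1-\rho_1p_2=D-x^2,\qquad 0<S:=p_2-p_1\leq\rho_2-\rho_1 .
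\]
This is possible because the solutions differ by multiples of $(\rho_1,\rho_2)$. We have $p_1=(D-x^2+\rho_1S)/(\rho_2-\rho_1)$, so Lemma~\ref{lm:arith}(4) gives $0<p_1<p_2<\frac7{20}\sqrt D$. Since $D\equiv(x-1)^2\bmod4$, we also have $S\equiv2x-1\bmod4$. Put
\[
e=S-x,\qquad m_i=\tfrac14(2x-S-\rho_i),\qquad k_i=2e+4m_i=S-\rho_i .
\]
Then $e\equiv\epsilon_1\bmod4$, the $m_i$ are positive integers, and $-\sqrt D<e<e+4m_i=x-\rho_i<\sqrt D$.

In oriented bases $(v,a)$ of $L_1$ and $(u_1,u_2)$ of $L_2$, define $Mu_i=m_ia-p_iv$. Then
\[
4\det M=4(m_1p_2-m_2p_1)=(2x-S)S+D-x^2=D-e^2 .
\]
A prime that divides $M$ and $2e$ would divide both numbers $\rho_i=p_2-p_1-k_i$. So $(e,v,M)$ is a principal triple. By Lemma~\ref{lm:realize}, we may choose the bases so that it is the triple of a cylinder on side $1$.

Move along $u_i$, and then along $a$. The second move is admissible, because $\la a,Mu_i\ra=p_i$ and $x-\rho_i-4p_i>-\sqrt D$. We have $\hat Ma=p_2u_1-p_1u_2$. Put $f=u_1-u_2$. By \eqref{eq:two}, we get two cylinders with core $a$ and long vectors $b_i=\hat Ma-k_iu_i$, that is,
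\[
b_1=p_1f+\rho_1u_1,\qquad b_2=(p_2-\rho_2)f+\rho_2u_1 .
\]
Therefore
\[
\la f,b_i\ra=\rho_i,\qquad \la b_1,b_2\ra=D-x^2+\rho_1\rho_2=g\,n(E).
\]
In particular $b_i\not\equiv0\bmod2$. Moreover $b_1\equiv b_2\bmod g$, because $g$ divides $k_1$ and $k_2$.

\underline{Step 2: the outer pair.} Take an oriented basis $(w_1,w')$ of $L_1$, and put $w_2=w_1+gw'$. Define $M_*:L_1\to L_2$ by $M_*w_i=b_i$. By Step 1, $M_*$ is integral, $\det M_*=n(E)$, and $\la f,M_*w_i\ra=\rho_i$. As the $\rho_i$ are coprime, $(-E,f,M_*)$ is a reduced triple, and $-E\in\Ec_2$.

By Lemma~\ref{lm:realize}, for a suitable choice of $(w_1,w')$ and some $\sigma\in\SL(L_2)$, there is a cylinder on side $2$ with triple $(-E,\sigma f,\sigma M_*)$. Since $-E+4\rho_i<\sqrt D$, we can move along $w_i$. This gives a cylinder on side $1$ with core $w_i$ and long vector $\sigma b_i$.

\underline{Step 3.} If $\delta=2$, then $b_1$ and $\sigma b_1$ are long vectors that are non-zero modulo $2$, so both are congruent to $\gamma_2$. Thus in all cases $\sigma$ lifts to $\Pi_2$. By Lemma~\ref{lm:proj}, some element of $H$ acts on $L_2$ by $\sigma$. Applying it to the two cylinders of Step 1 proves the lemma.
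\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
Let $Q=\Pi_1/(H\cap\Bc_1)$, and write $[\,\cdot\,]$ for classes in $Q$. By Lemma~\ref{lm:proj} and Goursat's lemma, there is a surjection $\phi:\Pi_2\to Q$ such that
\[
H=\{(g_1,g_2)\in\Pi_1\times\Pi_2:\ [g_1]=\phi(g_2)\}.
\]
So $H$ has index $|Q|$ in $\Pi_1\times\Pi_2$.

For primitive $v\in L_1$ and $b\in L_2$, put $r_v=[T_v^\delta]$ and $t_b=\phi(T_b)$. When $\delta=2$ we only allow $v\not\equiv\gamma_1$ and $b\equiv\gamma_2$. All the $r_v$ are conjugate in $Q$, and so are all the $t_b$.

Consider a cylinder on side $1$ with core $v$, parameter $e$ and long vector $hb\not\equiv0\bmod2$, where $b$ is primitive. If $\delta=2$, then $\gamma_1$ spans the kernel of $\hat M\bmod 2$, so $v$ and $b$ are allowed. By \eqref{eq:twist},
\begin{equation}\label{eq:rel}
r_v^{\,w/\delta}=t_b^{\,h},\qquad (w/\delta)\,h=n(e)/\delta .
\end{equation}
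Put $r=r_{w_1}$. Applying \eqref{eq:rel} to the reduced prototypes, we see that
\begin{equation}\label{eq:conj}
r^{\,n(e)/\delta}\ \text{ is conjugate to the $t_b$, for every } e\in\Ec_1 .
\end{equation}

Let $\Pi^*$ be the subgroup generated by the elements of $\Pi_1$ that send $w_1$ to $\pm w_1$ or to $\pm w_2$. It contains the centre. For $l\in\{1,2,4\}$, let $\Bc_1(l)\subset\Bc_1$ be the stabilizer of $\pm w_1$ modulo $l$. It is the preimage of a conjugate of $\Gamma_0(l)$, so it is generated by the centre, $T_{w_1}$ and $T_{w'}^l$.
\begin{itemize}
\item If $\delta=1$, it follows that $\Pi^*=\Bc_1(g)$. We put $y=w'$.
\item If $\delta=2$, then $(w_1,w_2)$ is a basis and $\gamma_1\equiv w_1+w_2$. Modulo the centre, $\Pi_1$ is the theta group, generated by $T_{w_1}^2$ and the rotation $w_1\mapsto w_2\mapsto-w_1$. So $\Pi^*=\Pi_1$. We put $y=w_2$.
\end{itemize}
In both cases, some element of $\Pi_1$ exchanges $\pm w_1$ and $\pm y$. Also, the centre and the powers of $T_{w_1}$ and $T_y$ lying in $\Pi^*$ generate a subgroup of finite index in $\Bc_1$.

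\medskip
\noindent\underline{Step 1: $r$ has finite order.} Suppose not. By \eqref{eq:rel} and Lemma~\ref{lm:four}, the groups $\la r_{w_1}\ra$ and $\la r_{w_2}\ra$ are commensurable. So the commensurator of $\la r\ra$ in $Q$ contains $[\Pi^*]$. On this commensurator there is a homomorphism $\mu$ to $\Q^\times$, defined by $qr^kq^{-1}=r^{k\mu(q)}$ for sufficiently divisible $k$.

We use a classical argument for pairs of Baumslag--Solitar relations. Put $\alpha=[T_{w_1}^4]$, $\beta=[T_y^4]$ and $\kappa=\mu(\beta)$, so that $\beta\alpha^k\beta^{-1}=\alpha^{k\kappa}$. Exchanging $w_1$ and $y$ gives $\alpha\beta^k\alpha^{-1}=\beta^{k\kappa}$. Applying $\mu$, we get $\kappa^k=\kappa^{k\kappa}$, hence $|\kappa|=1$.

So $|\mu|$ is trivial on a subgroup of finite index, and therefore it is trivial. But by \eqref{eq:conj}, $\mu$ takes the value $n(e')/n(e)$ for all $e,e'\in\Ec_1$. This is a contradiction.

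\medskip
\noindent\underline{Step 2: $[\Pi^*]$ normalizes $\la r\ra$.} Let $N$ be the order of $r$. By \eqref{eq:conj}, $\gcd(N,n(e)/\delta)$ does not depend on $e\in\Ec_1$, so it equals $1$. Hence the $t_b$ have order $N$, and both exponents in \eqref{eq:rel} are prime to $N$. Thus \eqref{eq:rel} gives $\la r_v\ra=\la t_b\ra$. Lemma~\ref{lm:four} now gives $\la r_{w_1}\ra=\la r_{w_2}\ra$, which proves the claim.

\medskip
\noindent\underline{Step 3: the case $D\equiv1\bmod8$.} Here $\la r\ra$ is normal in $Q$. The quotient $Q/\la r\ra$ is cyclic, generated by the common image of the $[T_\gamma]$ with $\gamma\equiv\gamma_1$. Let $r'$ be the common image in this quotient of the $\phi(T_u^2)$ with $u\not\equiv\gamma_2$.

By \eqref{eq:twist} for the reduced cylinders on side $2$, $r'^{\,n(e)/2}$ is the image of $[T_\gamma]$ for every $e\in\Ec_2$. By \eqref{eq:diff}, the differences of the numbers $n(e)/2$ have no common factor. So $r'=1$, and $Q=\la r\ra$. Now $Q$ is abelian, and the same argument with \eqref{eq:conj} gives $r=1$. Hence $H=\Pi_1\times\Pi_2=H_G$, and this group contains every $T_x^2$.

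\medskip
\noindent\underline{Step 4: a bound for $N$ when $\delta=1$.} The preimage in $\Bc_1$ of the normalizer of $\la r\ra$ contains $\Bc_1(g)$. So it equals $\Bc_1(l)$ for some $l\mid g$. It acts on $\la r\ra$ through a character $\chi$ with values in $(\Z/N)^\times$, and the image of $\chi$ is generated by $\kappa=\chi(T_y^l)$.

We have $r_y^l\,r\,r_y^{-l}=r^\kappa$, and by symmetry $r^lr_yr^{-l}=r_y^\kappa$. Hence
\[
r^{\,l(\kappa-1)}=r_y^l\,r^l\,r_y^{-l}\,r^{-l}=r_y^{\,l(1-\kappa)} .
\]
This element commutes with $r_y^l$, so $N$ divides $l(\kappa-1)^2$. By \eqref{eq:conj}, each ratio $n(e+4)/n(e)$ is a power of $\kappa$ modulo $N$. So $N$ divides $g(2e+4)^2$ whenever $e,e+4\in\Ec_1$. It follows that
\[
N\mid8\ \text{ if } D\equiv5\bmod8,\qquad N\mid256\ \text{ if $D$ is even}.
\]
As the $r_v$ and the $t_b$ have order $N$, this proves the last assertion of the theorem.

\medskip
\noindent\underline{Step 5: the case $D\equiv5\bmod8$.} Since $N\mid8$ and $l\mid2$, the character $\chi$ is trivial on $\Bc_1(4)$. So $r_v$ depends only on $\pm v\bmod4$.

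Consider the cylinders \eqref{eq:pencil} on side $2$, with $j=12$ and two consecutive values $m,m+1$ below $n/j$. Write $\ell_m=h_mv_m$, with $v_m\in L_1$ primitive and $h_m$ odd. Raising \eqref{eq:twist} to the power $h_m$, and using $h_m^2\equiv1\bmod8$, we get
\[
r_{v_m}=t_{a_{12}}^{\,n(e_m)} .
\]
Now $\ell_m\equiv(n+2m)c+2b\bmod4$ with $n$ odd, so $\ell_{m+1}\equiv-\ell_m\bmod4$. Hence $r_{v_m}=r_{v_{m+1}}$. On the other hand $e_{m+1}=e_m+52$, so $n(e_m)-n(e_{m+1})=26e_m+676\equiv2\bmod4$.

Thus $N\mid2$, and $Q$ is a quotient of $S_3$. As $H\subset H_G$ and $H_G$ has index $6$, we get $H=H_G$.

\medskip
\noindent\underline{Step 6: the case $D$ even.} By Step 2, $\la r_v\ra$ depends only on $\pm v\bmod4$. So there are at most six such groups, and every $r_v^4$ normalizes each of them. The normal subgroup of $Q$ generated by the $r_v^4$ is therefore a product of at most six cyclic subgroups that are normal in it, each of order dividing $64$.

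The quotient of $Q$ by this subgroup is a quotient of $\Bc_1/\la\!\la T_v^4\ra\!\ra$, which has order $96$ \cite{Cox}. So $|Q|$ divides $96\cdot2^{36}$, and $[H_G:H]=|Q|/6$ divides $2^{40}$. \qed

\section{Switching to an adjacent splitting}

A \emph{bridge} of a splitting $s$ is a simple closed curve in $\Sigma\setminus\{*\}$ that meets each side in a single non-separating arc. For the standard splitting, $c_3$ is a bridge. The group $\Bc$ is transitive on the bridges of $s$. If $c$ is a bridge, we say that $T_c(s)$ and $T_c^{-1}(s)$ are \emph{adjacent} to $s$. This relation is symmetric.

\subsection{A surface with adjacent splittings}

\begin{Lemma}\label{lm:overlap}
Let $c$ be a bridge of $s$. There is a marked Prym form, not necessarily an eigenform, with slit presentations whose splittings are $s$, $T_c(s)$ and $T_c^{-1}(s)$. The cylinder of the first one lies on side $1$, and its core meets $c$ once.
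\end{Lemma}

\begin{proof}
By transitivity, one example suffices. Take $\Lambda=\Z+i\Z$, $\mathbf v=1$ and $\Lambda'=3\Z+(\frac32+i)\Z$. Follow the vertical trajectory from a point $y\in(0,\frac12)$ of the bottom of $C$. It crosses $C$ and leaves the lower bank at $2-y$, going down. It reaches the upper bank at $\frac12-y$ and leaves it at $\frac32+y$, going up. It then closes up at the point $y$ of the lower bank.

These trajectories fill a cylinder $Z$. Its core $c$ crosses $s$ twice and the core of $C$ once. It also crosses exactly once the closed geodesic $[-\frac12,1+i]$ of the slit torus. So $c$ is a bridge.

The presentation is determined by three horizontal saddle connections: the two boundaries of $C$, and the fold, which joins $P$ to the pole. Each of them crosses $Z$ once. Stretch $Z$ horizontally to a large width $W$, and then shear it vertically by at most one full twist in either direction.

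During the shear, the parts of the three saddle connections outside $Z$ move by $O(1/W)$. So for large $W$ they persist, and they remain parallel and of equal length. Hence the slit presentation persists. After a full twist we are back at the stretched surface, with its marking changed by $T_c^{\pm1}$. So this surface has the three required presentations.
\end{proof}

\subsection{Approximation by eigenforms}

\begin{Proposition}\label{prop:adjacent}
For $D$ large enough, every splitting adjacent to a flat principal splitting is flat.
\end{Proposition}

\begin{proof}
Changing the marking, we may assume that the given splitting $s$ is the standard one. By Theorem~\ref{thm:stab}, the index of $H$ in the finitely generated group $\Bc$ is bounded. So there is a normal subgroup $K\subset\Bc$ of finite index, independent of $D$ and of the marked eigenform, with $K\subset H$. We may assume that $K$ acts trivially on homology modulo $2$. Let $k$ be the exponent of $\Bc/K$.

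\smallskip
\noindent\underline{Step 1: a finite cover of the space of lattices.} Let $\Lc=\GL^+(2,\R)/\SL(2,\Z)$. To $\Lambda'\in\Lc$ associate the surface $Y(\varepsilon\Z[i],\Lambda',\varepsilon)$, for any $\varepsilon>0$ such that the slit embeds. Up to isotopy, this pointed surface and its splitting do not depend on $\varepsilon$. Consider its markings that send $s$ to this splitting and $\Sigma_1$ to the side of the cylinder. Modulo $K$, they form a finite cover $\hat\Lc\to\Lc$, and $\Bc$ acts transitively on the fibres.

For small $\varepsilon$, any given non-horizontal primitive vector of $\Lambda'$ is the core of a cylinder that misses the slit. Twisting this cylinder gives a loop in $\Lc$ whose monodromy is the corresponding Dehn twist. So $\Bc_2$ preserves each connected component of $\hat\Lc$, and $\Bc_1$ permutes the components transitively.

On the open set where $\varepsilon=1$ is allowed, we regard points of $\hat\Lc$ as marked Prym forms modulo $K$. Let $\mathcal Z\subset\hat\Lc$ be the set of points that lie in the $\GL^+(2,\R)$-orbit of our marked eigenform. It is invariant under $H$.

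Let $h_t$ be the horizontal shear, and $\hat h_t$ the lift to $\hat\Lc$ of its action on $\Lc$. If $z\in\mathcal Z$ has core $v$, then the marked surface $h_1z$ is $\hat h_1z$ with its marking changed by $T_v^{\pm1}$. So $\mathcal Z$ is invariant under $\hat h_k$.

For each $e\in\Ec_1$, the reduced prototype gives a point $z_e\in\mathcal Z$ over $\lambda^{-1}(n(e)\Z+i\Z)$. This lattice has covolume $(\sqrt D-e)/(\sqrt D+e)$, and it lies on a closed horocycle of period $n(e)$.

\smallskip
\noindent\underline{Step 2: the targets.} There are finitely many bridges modulo $K$, so it suffices to treat one bridge $c$. By Lemma~\ref{lm:overlap}, there is a non-empty connected open set $V\subset\hat\Lc$ on which $T_c(s)$ and $T_c^{-1}(s)$ are, up to $K$, splittings of slit presentations. We must show that $\mathcal Z$ meets $V$.

There is a twist in $\Bc_1$ that fixes $c$ and changes the class modulo $2$ of the core: for $c=c_3$ it is $T_{c_1}$. So we have two choices of $V$. If $\delta=2$, we take one for which the core is not congruent to $\gamma_1$.

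We claim that some $H$-translate $z'_e$ of $z_e$ or of $h_1z_e$ lies in the component of $\hat\Lc$ that contains $V$. If $\delta=1$, this follows from Lemma~\ref{lm:proj}. Let $\delta=2$, and let $v\not\equiv\gamma_1$ be the core of $z_e$. Every element of $\Bc_1$ that does not send $v$ to $\gamma_1$ modulo $2$ lies in $\Pi_1\cup\Pi_1T_v^{\pm1}$, for either sign. So the claim again follows from Lemma~\ref{lm:proj}.

\smallskip
\noindent\underline{Step 3: equidistribution.} Suppose that $\mathcal Z$ misses a fixed $V$ for a sequence of marked eigenforms with $D\to\infty$. Choose $e\in\Ec_1$ so that the covolume of $z'_e$ converges to that of a point of $V$. Then $n(e)\to\infty$.

After rescaling, the points $z'_e$ lie on longer and longer closed horocycles in a fixed connected finite cover of $\SL(2,\R)/\SL(2,\Z)$. This cover is a homogeneous space of a finite cover of $\SL(2,\R)$, so the Howe--Moore theorem applies to it. It follows that $\hat h_k$ is ergodic for the Haar measure. It also follows, by the usual mixing argument (see \cite{EM}), that long closed horocycles equidistribute.

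Let $\eta$ be a weak limit of the uniform measures on the finite $\hat h_k$-orbits of the $z'_e$. It is $\hat h_k$-invariant, and $\frac1k\int_0^k(\hat h_t)_*\eta\,dt$ is the Haar probability measure. By ergodicity, $\eta$ itself is the Haar measure. So these orbits meet $V$ for some large $D$ in the sequence. As they lie in $\mathcal Z$, this is a contradiction.
\end{proof}

\subsection{Connecting the principal splittings}

\begin{Lemma}\label{lm:graph}
The adjacency graph of principal splittings is connected. Moreover, each principal splitting has a bridge that lies in a side of another principal splitting.
\end{Lemma}

\begin{proof}
Let $s$ be principal, and choose the chain $c_1,\dots,c_5$ so that $s$ is standard. The group $\Mod[2]$ acts on the graph. Let $A\subset\Mod[2]$ be the stabilizer of the component of $s$. We first show that $A=\Mod[2]$. The standard generators of the pure braid group map to squares of twists about curves in $\Sigma_1$, curves in $\Sigma_2$, and bridges. Those of the first two kinds fix $s$, so it suffices to treat a bridge $c$.

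The twist $T_c$ maps to a transposition $(i\,j)$ with $i\leq3<j$, the \emph{type} of $c$. Call a type \emph{good} if it sends the partition of $s$ to that of a principal splitting. For every $j$ there is a good type $(i'\,j)$. Indeed, for odd $D$ at most one of the nine types is not good, and for even $D$ the three transpositions in $\iota$ are good.

If $i'=i$, then $T_c^2$ sends the neighbour $T_c^{-1}(s)$ of $s$ to the neighbour $T_c(s)$. So $T_c^2\in A$.

If $i'\neq i$, choose a curve $x\subset\Sigma_1$ that meets $c$ once and whose twist maps to $(i\,i')$. For $c=c_3$, one can take $c_2$ or $T_{c_1}(c_2)$. Then $c'=T_x^{-1}(c)$ is a bridge of good type, and $c=T_x(c')=T_{c'}^{-1}(x)$. So $c$ lies in a side of the principal splitting $T_{c'}^{-1}(s)$, which is adjacent to $s$. Again $T_c^2\in A$. This case also proves the second assertion.

Thus each component contains, with any vertex, all splittings with the same partition. Two distinct partitions differ by a transposition, and every type is realized by a bridge. So the graph is connected.
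\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{thm:group}}
By Proposition~\ref{prop:adjacent} and Lemma~\ref{lm:graph}, every principal splitting is flat. By Lemma~\ref{lm:realize}, $\Gamma$ is transitive on them. Since $G$ preserves this set,
\[
[G:\Gamma]=[\mathrm{Stab}_G(s):\mathrm{Stab}_\Gamma(s)]
\]
for any principal splitting $s$.

If $D$ is odd, the two diagonal blocks in \eqref{eq:theta} are different, so no element of $G$ exchanges the sides of $s$. If $D$ is even, some element of $\Gamma$ exchanges them, by Lemma~\ref{lm:realize}. In both cases the index equals $[H_G:H]$, and Theorem~\ref{thm:stab} applies. The last assertion holds because $\Mod\to\Sp(4,\Z)$ is onto. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:LN}, $\Mod$ is transitive on the components of $\MED$. The stabilizer of the component of our marked eigenform is $\Gamma$. So the number of components is $[\Mod:G]\,[G:\Gamma]$, and the first factor is $12$, $20$ or $15$. \qed

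\subsection{Proof of Corollary~\ref{cor:covers}}
The components of $\Omega E_D(6,\mathfrak o)$ correspond to the $\Gamma$-orbits in $\mathfrak o$. For odd $D$ we have $\Gamma=G$. This subgroup has index at most $20$, and its conjugacy class depends only on $D\bmod8$. This proves the second assertion.

Let $F$ have odd order, and let $s$ be a principal splitting. Choose a bridge $c$ of $s$ as in Lemma~\ref{lm:graph}. The twists about $c$ and about the non-separating curves in the sides of $s$ generate $\Mod$. All principal splittings are flat, so by Theorem~\ref{thm:stab} the $256$th powers of these twists lie in $\Gamma$.

The $|F|$th power of a Dehn twist acts trivially on $\mathfrak o$, so each twist acts with odd order. Hence $\Gamma$ and $\Mod$ induce the same permutation group on $\mathfrak o$, and $\Gamma$ is transitive. \qed

\begin{thebibliography}{LN14}

\bibitem[CS]{CS} A.~Calderon and N.~Salter, \emph{Framed mapping class groups and the monodromy of strata of Abelian differentials}, J. Eur. Math. Soc. 25 (2023).

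\bibitem[Cox]{Cox} H.~S.~M.~Coxeter, \emph{Factor groups of the braid group}, Proceedings of the Fourth Canadian Mathematical Congress (Banff, 1957), University of Toronto Press, 1959, 95--122.

\bibitem[EM]{EM} A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993), 181--209.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GP]{GRP} R.~Guti\'errez-Romo and A.~Pardo, \emph{Permutations of periodic points of Weierstrass Prym eigenforms}, arXiv:2408.03832.

\bibitem[HM]{HM} P.~Hubert and C.~Matheus, \emph{An origami of genus 3 with arithmetic Kontsevich--Zorich monodromy}, Math. Proc. Cambridge Philos. Soc. 169 (2020).

\bibitem[KM]{KM} M.~Kany and C.~Matheus, \emph{Arithmeticity of the Kontsevich--Zorich monodromies of certain families of square-tiled surfaces II}, Math. Nachr. 297 (2024).

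\bibitem[LN14]{LN14} E.~Lanneau and D.-M.~Nguyen, \emph{Teichm\"uller curves generated by Weierstrass Prym eigenforms in genus 3 and genus 4}, J. Topol. 7 (2014), 475--522.

\bibitem[LN]{LN} E.~Lanneau and D.-M.~Nguyen, \emph{Weierstrass Prym eigenforms in genus four}, J. Inst. Math. Jussieu 19 (2020). Statement numbers refer to arXiv:1802.04879.

\bibitem[Mc05]{Mc05} C.~McMullen, \emph{Teichm\"uller curves in genus two: discriminant and spin}, Math. Ann. 333 (2005), 87--130.

\bibitem[Mc06]{Mc06} C.~McMullen, \emph{Prym varieties and Teichm\"uller curves}, Duke Math. J. 133 (2006), 569--590.

\bibitem[We]{Weiss} C.~Weiss, \emph{Twisted Teichm\"uller curves}, Lecture Notes in Mathematics 2104, Springer, 2014.

\end{thebibliography}
\end{document}
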